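\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\ZQ}{/\!/}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
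\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Zariski-van Kampen theorem for arbitrary morphisms]
{Zariski-van Kampen theorem for arbitrary dominant morphisms
and its application to proper holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the general fiber of a dominant morphism from a smooth complex
variety $X$. We show that the kernel of $\pi_1(F)\to\pi_1(X)$, modulo the
monodromy relations, is the cokernel of the map from $\pi_2(X)$ to $\pi_2$ of
the leaf space of the morphism. This removes all three hypotheses from
Shimada's generalized Zariski-van Kampen theorem. We also prove versions for
normal varieties and for higher homotopy groups, and apply them to proper
holomorphic maps with small critical locus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Varieties are complex, irreducible and quasi-projective, and carry the
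classical topology. Let $f:X\to Y$ be a dominant morphism with $X$ normal. We
assume that $Y$ is normal and that the general fiber is connected. This loses
nothing: normalizing $Y$ in the algebraic closure of $\C(Y)$ in $\C(X)$
replaces the general fiber by one of its connected components.

Choose a smooth Zariski open dense subset $Y^\circ\subset Y$ over which $f$ is
topologically locally trivial~\cite{Verdier}, and also smooth if $X$ is smooth.
We put $X^\circ:=f^{-1}(Y^\circ)$, and let $\iota:F\inj X$ be the inclusion of
the fiber through a base point of $X^\circ$. The subject of theorems of
Zariski-van Kampen type is the kernel of
$$
\iota_*:\pi_1(F)\to\pi_1(X).
$$
The groups $\pi_n(f^{-1}(f(x)),x)$ form a local system on $X^\circ$. In
particular $\pi_1(X^\circ)$ acts on $\pi_1(F)$ from the right; this is the
\emph{lifted monodromy} of~\cite{Sh10}. We put
$$
K:=\Ker(\pi_1(X^\circ)\to\pi_1(X)),\qquad
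\RR:=\langle\, g^{-1}g^\gamma \mid g\in\pi_1(F),\ \gamma\in K\,\rangle .
$$
The group $\RR$ of \emph{monodromy relations} is normal in $\pi_1(F)$ and is
contained in $\Ker(\iota_*)$. The quotient $\pi_1(F)\ZQ K:=\pi_1(F)/\RR$ is the
\emph{Zariski-van Kampen quotient}.

Shimada~\cite[Theorem 3.20, Corollary 1.1]{Sh10} proved that
$\Ker(\iota_*)=\RR$ when $X$ and $Y$ are smooth and the following hold:
\begin{itemize}
\item[(C1)] the critical locus $\Sing(f)$ has codimension $\ge2$ in $X$;
\item[(C2)] outside a subset of codimension $\ge 2$ in $Y$, the fibers are
non-empty and irreducible;
\item[(Z)] $f$ has a continuous section, avoiding $\Sing(f)$ and passing through
the base point, over a subspace of $Y$ whose $\pi_2$ maps onto $\pi_2(Y)$.
\end{itemize}
He also gave examples with $\Ker(\iota_*)\neq\RR$ when (C2) or (Z) fails.

Our main result determines $\Ker(\iota_*)/\RR$ without any of these conditions.
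Suppose that $X$ is smooth. Outside a subset of codimension $\ge2$ in $X$, the
connected components of the fibers of $f$, taken over a suitable birational
model of $Y$, are the leaves of a non-singular foliation. Let $\LL_f$ be the
classifying space of its space of leaves; we call it the \emph{leaf space} of
$f$, and construct it in Definition~\ref{def:leaf}. For example, if $Y$ is a
curve and the fibers are reduced, then $\LL_f$ is weakly equivalent to the
non-Hausdorff curve in which each $y\in Y$ appears once for each irreducible
component of $f^{-1}(y)$.

\begin{theorem}\label{thm:main}
Suppose that $X$ is smooth. Then there is an exact sequence
$$
\pi_2(X)\to\pi_2(\LL_f)\xrightarrow{\ \partial\ }\pi_1(F)\ZQ K
\xrightarrow{\ \iota_*\ }\pi_1(X)\to\pi_1(\LL_f)\to1,
$$
in which the image of $\partial$ is central. In particular,
$$
\Ker(\iota_*)/\RR\;\cong\;\Coker(\pi_2(X)\to\pi_2(\LL_f)).
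$$
\end{theorem}

Thus $f$ may have reducible, multiple or empty fibers, may contract divisors,
and need not have any section. Under (C1) and (C2) the leaf space can be
replaced by $Y$, and we obtain the exact range of validity of Shimada's
conclusion.

\begin{corollary}\label{cor:C1C2}
Suppose that $X$ and $Y$ are smooth and that {\rm(C1)} and {\rm(C2)} hold. Then
there is an exact sequence
$$
\pi_2(X)\xrightarrow{f_*}\pi_2(Y)\to\pi_1(F)\ZQ K\to\pi_1(X)
\xrightarrow{f_*}\pi_1(Y)\to1 .
$$
Hence $\Ker(\iota_*)=\RR$ if and only if $\pi_2(X)\to\pi_2(Y)$ is surjective.
\end{corollary}

The condition (Z) plainly implies this surjectivity. The term $\pi_2(Y)$ is
needed even for projective morphisms: in Proposition~\ref{prop:sharp} we realize
every finitely generated abelian group as $\Ker(\iota_*)/\RR$ for a morphism of
smooth projective varieties satisfying (C1) and (C2).

\medskip
Next we allow $X$ to be singular. We put $X_U:=f^{-1}(U)$. A contractible open
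neighborhood $U$ of $y\in Y$ is called \emph{small} if $y$ has a fundamental
system of contractible open neighborhoods $W\subset U$ such that $X_W\inj X_U$
is a homotopy equivalence. By semialgebraic triviality, balls of sufficiently
small radius are small. The image of $\pi_1$ of a general fiber in $\pi_1(X_U)$
is normal, and the quotient $\Gamma_y$ depends only on $y$. Gluing the
Eilenberg-MacLane spaces $K(\Gamma_y,1)$, we obtain a space $\YY_f$, the
\emph{orbifold base} of $f$ (see \S\ref{sec:fib}). Let
$$
V_n\subset\pi_n(F)
$$
be the subgroup generated by the \emph{vanishing classes}, that is, the classes
that become trivial in $X_U$ for some small $U$ after transport along a path in
$X^\circ$.

\begin{theorem}\label{thm:normal}
Suppose only that $X$ is normal.

{\rm(1)} There is an exact sequence
$$
\pi_2(X)\to\pi_2(\YY_f)\xrightarrow{\ \partial\ }\pi_1(F)/V_1
\to\pi_1(X)\to\pi_1(\YY_f)\to1,
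$$
in which the image of $\partial$ is central.

{\rm(2)} Let $n\ge2$. Suppose that, for every small $U$, the inclusion of a
general fiber into $X_U$ is injective on $\pi_k$ for $1\le k<n$ and surjective
on $\pi_k$ for $2\le k\le n$. Then there is an exact sequence
\begin{equation}\label{eq:long}
\begin{split}
\pi_{n+1}(X)\to\pi_{n+1}(\YY_f)\to\pi_n(F)/V_n&\to\pi_n(X)\to\pi_n(\YY_f)\\
&\to\pi_{n-1}(F)\to\cdots\to\pi_1(\YY_f)\to1 .
\end{split}
\end{equation}
\end{theorem}

Normality cannot be omitted. If two points in one fiber of $F\times\C\to\C$ are
identified, the fundamental group of the total space becomes $\pi_1(F)*\Z$, and
a non-trivial $\pi_1(F)$ is not normal in it. For smooth $X$, we give in
Theorem~\ref{thm:orb} a form of (1) with an ordinary orbifold as the base and
with explicit relations.

As a special case, Nori's exact sequence~\cite[Lemma 1.5]{Nori} extends two
steps to the left, under a hypothesis weaker than Nori's.

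\begin{corollary}\label{cor:nori}
Let $X$ be normal and $Y$ smooth. Suppose that, for each prime divisor $\Sigma$
of $Y$, the multiplicities of the components of $f^*\Sigma$ dominating $\Sigma$
have greatest common divisor $1$. Then Theorem~\ref{thm:normal} holds with $Y$
in place of $\YY_f$. If moreover $\pi_2(Y)=0$, then $\Ker(\iota_*)=V_1$.
\end{corollary}

As an application, we treat proper holomorphic maps. Here $Y^\circ$ is the set
of regular values, and $V_n$ is defined as above.

\begin{theorem}\label{thm:proper}
Let $f:X\to Y$ be a proper surjective holomorphic map with connected fibers
between connected complex manifolds. Suppose that $\Sing(f)$ has codimension
$\ge n+1$ in $X$, where $n\ge1$. Then \eqref{eq:long} is exact with $Y$ in place
of $\YY_f$. If the codimension is $\ge n+2$, then $V_n$ is trivial.
\end{theorem}

This extends \cite[Corollary 1.3]{Sh10}, which concerns $\pi_1$ for projective
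$f$ with $\pi_2(Y)=0$, to all degrees and all bases. When $Y$ is contractible,
the theorem says that $(X,F)$ is $n$-connected. Its hypothesis holds if
$\dim F=n$ and each fiber contains only finitely many critical points. By
pulling back to the universal covering of $Y$, we therefore extend a theorem of
Dimca, Papadima and Suciu~\cite[Theorem C]{DPS} from curves of positive genus to
all aspherical bases. For complex tori, such an extension was conjectured by
Llosa Isenrich (Conjecture 2.2 in a preprint version of~\cite{LI}), who obtained
it under an additional hypothesis involving a flag of subtori.

\medskip
We mention the closest earlier work besides~\cite{Sh10}. The exactness at
$\pi_1(X)$ goes back to Nori~\cite{Nori}; for multiple fibers and orbifold
bases, see~\cite{Ca04,CKO}. In~\cite{Sh03}, Shimada constructed a boundary map
$\pi_2(Y)\to\pi_1(F)$, with values in $\pi_1(F)$ itself, under a restriction on
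the singular fibers. For Lefschetz fibrations of $4$-manifolds over $S^2$, the
image of $\partial$ is generated by the central element studied by Baykur and
Hamada~\cite[\S2]{BH}. The group $\pi_1(F)\ZQ K$ is an induced crossed module in
the sense of Brown and Higgins~\cite{BrH}. Their theorem, which we do not use,
yields a sequence like that of Theorem~\ref{thm:main} for the abstract homotopy
pushout of $X\leftarrow X^\circ\to Y^\circ$. For higher homotopy groups in the
case of pencils, see~\cite{Hamm,Tibar} and the references there.

\medskip
The paper is organized as follows. In \S\ref{sec:local} we compute the relations
near a general point of the discriminant. In \S\ref{sec:fib} we prove a
local-to-global principle (Theorem~\ref{thm:top}), on which all the results
above rest, and deduce Theorem~\ref{thm:normal} and Corollary~\ref{cor:nori}.
The idea is that, after the vanishing classes and the higher homotopy groups are
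killed locally on the base, the map behaves like a fibration. In
\S\ref{sec:leaf} we apply this principle over a non-Hausdorff base to prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:C1C2}. Theorem~\ref{thm:proper} is
proved in \S\ref{sec:proper}, and \S\ref{sec:sharp} contains the projective
examples.

\medskip
\noindent{\bf Conventions and Notation}
\begin{itemize}
\item[(1)] Base points are omitted when no confusion can arise. Topological
spaces need not be Hausdorff.
\item[(2)] Let $A$ be a proper closed analytic subset of a connected normal
analytic space $M$. Then $M\setminus A$ is connected and
$\pi_1(M\setminus A)\to\pi_1(M)$ is surjective~\cite[\S0]{FL}. If $M$ is smooth,
the kernel is normally generated by \emph{meridians} (the lassos of~\cite{Sh10}),
one for each component of $A$ of codimension $1$. If $M$ is smooth and $A$ has
codimension $\ge2$, then $\pi_k(M\setminus A)=\pi_k(M)$ for $k\le2$.
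\item[(3)] Statements of~\cite{Sh10} are numbered as in the arXiv version.
\end{itemize}

\section{Local relations}\label{sec:local}

Let $U$ be a polydisc with first coordinate $y_1$, and put
$U^\circ:=\{y_1\ne0\}$. Let $p:E\to U$ be a holomorphic map from a connected
complex manifold, locally trivial over $U^\circ$ with connected fiber $F$.
Suppose that $p^{-1}(\{y_1=0\})$ is a smooth hypersurface with connected
components $D_1,\dots,D_r$, and let $m_j$ be the order of $y_1\circ p$ along
$D_j$. We put $H:=\pi_1(p^{-1}(U^\circ))$. Since $U^\circ\simeq S^1$, we have an
exact sequence
$$
1\to\pi_1(F)\to H\xrightarrow{\ \deg\ }\Z\to0 ,
$$
and the lifted monodromy is conjugation in $H$. Let $\mu_j\in H$ be a meridian
of $D_j$, so that $\deg\mu_j=m_j$. We write $[h,\mu]:=h^{-1}\mu^{-1}h\mu$.

\begin{lemma}\label{lem:local}
The cokernel of $\pi_1(F)\to\pi_1(E)$ is identified by $\deg$ with
$\Z/\gcd(m_1,\dots,m_r)\Z$. The kernel is generated by the elements
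\begin{equation}\label{eq:relations}
[h,\mu_j]\quad(h\in H,\ 1\le j\le r),\qquad
\mu_1^{a_1}\cdots\mu_r^{a_r}\quad\Bigl(\sum a_jm_j=0\Bigr).
\end{equation}
If $r=1$ and $m_1=1$, the kernel is generated by the elements $g^{-1}g^{\mu_1}$
with $g\in\pi_1(F)$.
\end{lemma}

\begin{proof}
We have $\pi_1(E)=H/M$, where $M$ is the normal closure of the $\mu_j$. This
gives the cokernel, and shows that the kernel is $M\cap\Ker(\deg)$. The subgroup
$C$ generated by the $[h,\mu_j]$ lies in this kernel. It is normal in $H$,
because $x^{-1}[h,\mu]x=[hx,\mu][x,\mu]^{-1}$. The $\mu_j$ are central in $H/C$,
so every element of $M$ is congruent modulo $C$ to some
$\mu_1^{a_1}\cdots\mu_r^{a_r}$. This proves the second assertion. If $r=m_1=1$,
then each $h\in H$ is of the form $\mu_1^kg$ with $g\in\pi_1(F)$, and
$[h,\mu_1]=g^{-1}g^{\mu_1}$.
\end{proof}

The last assertion is also contained in the proof of
\cite[Proposition-Definition 3.17]{Sh10}.

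\section{Homotopy groups of fiber spaces with singular fibers}\label{sec:fib}

We use homotopy colimits of diagrams of spaces indexed by a partially ordered
set $\UU$. Recall that $\hocolim Z_U$ is glued from the products of $Z_{U_0}$
with a $k$-simplex, one for each chain $U_0<\dots<U_k$. Homotopy colimits
preserve weak equivalences and $n$-connected maps. We need two further facts.
\begin{itemize}
\item[(F1)] Let $p:E\to S$ be continuous, and let $\UU$ be a basis of the
topology of $S$, ordered by inclusion. Then $\hocolim p^{-1}(U)\to E$ is a weak
equivalence. (Apply \cite[Theorem A.3.1]{Lurie}, noting that the members of
$\UU$ containing a given point form a cofiltered set; see also~\cite{DI}.)
\item[(F2)] Let $Z_U\to Z'_U$ be a map of diagrams of path-connected spaces.
Suppose that all transition maps induce weak equivalences between the homotopy
fibers. Then each of these homotopy fibers maps by a weak equivalence to the
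homotopy fiber of $\hocolim Z_U\to\hocolim Z'_U$ (Puppe~\cite{Puppe}).
\end{itemize}

Let $Z$ be a path-connected space, and let $A$ be a local subsystem of the local
system $z\mapsto\pi_n(Z,z)$. We define a space $Z[A]\supset Z$ as follows. First
attach an $(n+1)$-cell along every map $S^n\to Z$ whose class lies in $A$. Then,
successively for $k=n+1,n+2,\dots$, attach a $(k+1)$-cell along every map from
$S^k$ to the space already built. The construction is functorial in $(Z,A)$, the
induced maps are cellular relative to $Z$, and
$$
\pi_k(Z[A])=\pi_k(Z)\ \ (k<n),\qquad \pi_n(Z[A])=\pi_n(Z)/A,\qquad
\pi_k(Z[A])=0\ \ (k>n).
$$

Now let $p:E\to S$ be a continuous map of path-connected spaces, locally trivial
with path-connected fiber $F$ over a path-connected open subset $S^\circ$. We put
$$
E^\circ:=p^{-1}(S^\circ),\quad E_U:=p^{-1}(U),\quad
E_U^\circ:=E_U\cap E^\circ,\quad F_x:=p^{-1}(p(x)).
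$$
We fix a basis $\UU$ of the topology of $S$ with the following property.
\begin{itemize}
\item[(U)] For each $U\in\UU$, the spaces $E_U^\circ$ and $E_U$ are non-empty
and path-connected, and $\pi_1(E_U^\circ)\to\pi_1(E_U)$ is surjective.
\end{itemize}
By (U), every path in $E_U$ with ends in $E_U^\circ$ is homotopic to a path in
$E_U^\circ$. Hence the image of any local subsystem of $x\mapsto\pi_k(F_x,x)$ on
$E_U^\circ$ extends uniquely to a local subsystem of $\pi_k(E_U)$ on $E_U$. Let
$\Lambda_U\subset\pi_1(E_U)$ be the one obtained from the whole of
$\pi_1(F_x,x)$. It is a normal subgroup, and we put
$\Gamma_U:=\pi_1(E_U)/\Lambda_U$. For $W\subset U$, the inclusion maps
$\Lambda_W$ to $\Lambda_U$.

\begin{definition}\label{def:base}
We put $B_U:=E_U[\Lambda_U]$, which is a $K(\Gamma_U,1)$, and
$$
\bE:=\hocolim_{U\in\UU}E_U\;\subset\;\bB:=\hocolim_{U\in\UU}B_U .
$$
We call $\bB$ the \emph{orbifold base} of $(p,\UU)$, and denote by $\Phi$ the
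homotopy fiber of $\bE\inj\bB$.
\end{definition}

By (F1), $\bE$ is weakly equivalent to $E$. The next lemma identifies $\bB$ in
practice.

\begin{lemma}\label{lem:recognize}
Suppose that $p$ factors as $E\to S'\to S$. Suppose that, for each $U\in\UU$,
the preimage $S'_U\subset S'$ of $U$ is path-connected and aspherical, and that
$\pi_1(E_U)\to\pi_1(S'_U)$ is surjective with kernel $\Lambda_U$. Then
$\bE\to\bB$ is weakly equivalent to $E\to S'$. In particular, if every $U\in\UU$
is contractible and every $\Gamma_U$ is trivial, then it is weakly equivalent
to $p$.
\end{lemma}

\begin{proof}
Let $1$ be the trivial subsystem of $\pi_1(S'_U)$. The maps
$B_U\to S'_U[1]\leftarrow S'_U$ are weak equivalences, natural in $U$ and
compatible with the maps from $E_U$. Take homotopy colimits and apply (F1).
\end{proof}

Fix $n\ge1$. Let $V$ be the smallest local subsystem of $x\mapsto\pi_n(F_x,x)$
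on $E^\circ$ that contains the \emph{local kernels}
$$
\Ker(\pi_n(F_x,x)\to\pi_n(E_U,x))\qquad(U\in\UU,\ x\in E_U^\circ).
$$
We consider the following condition, which is empty for $n=1$.
\begin{itemize}
\item[(H$_n$)] For all $U\in\UU$ and $x\in E_U^\circ$, the map
$\pi_k(F_x)\to\pi_k(E_U)$ is injective for $1\le k<n$ and surjective for
$2\le k\le n$.
\end{itemize}

\begin{theorem}\label{thm:top}
Suppose that {\rm(U)} and {\rm(H$_n$)} hold. Then $\Phi$ is path-connected, and
there are isomorphisms
$$
\pi_k(F)\cong\pi_k(\Phi)\quad(1\le k<n),\qquad \pi_n(F)/V\cong\pi_n(\Phi)
$$
compatible with the maps to the homotopy groups of $E$.
\end{theorem}

\begin{proof}
Each pair $(B_U,E_U)$ is $1$-connected. Hence so is $(\bB,\bE)$, and $\Phi$ is
path-connected.

Let $V_U\subset\pi_n(E_U)$ be the local subsystem obtained from $V$, and put
$Q_U:=E_U[V_U]$. We replace $B_U$ by $Q_U[\Lambda_U]$, where $\Lambda_U$ also
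denotes its image in $\pi_1(Q_U)$. This is harmless, since the natural map
$E_U[\Lambda_U]\to Q_U[\Lambda_U]$ is a weak equivalence. We thus have diagrams
$E_U\subset Q_U\subset B_U$ with homotopy colimits $\bE\subset\bQ\subset\bB$.

Because $B_U$ is aspherical, we have
\begin{equation}\label{eq:rel}
\pi_{k+1}(B_U,Z)=\Ker(\pi_k(Z)\to\pi_k(B_U))\qquad(Z=E_U\text{ or }Q_U,\ k\ge1).
\end{equation}
For $Z=E_U$, this group is $\Lambda_U$ if $k=1$ and $\pi_k(E_U)$ if $k\ge2$.
Hence, for $x\in E_U^\circ$, we obtain homomorphisms
$$
\theta_k:\ \pi_k(F_x,x)\to\pi_{k+1}(B_U,E_U)\to\pi_{k+1}(\bB,\bE)=\pi_k(\Phi),
$$
which are compatible with the maps to $\pi_k(E)$. We show that they induce the
required isomorphisms.

\smallskip
\emph{Step 1: the pair $(\bB,\bQ)$.}
By (H$_n$) and the definition of $\Lambda_U$, the first arrow in $\theta_k$ is
bijective for $k<n$. For $k=n$ it is surjective, and its kernel is a local
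kernel, hence contained in $V$. By \eqref{eq:rel}, it follows that
\begin{equation}\label{eq:BQ}
\pi_{k+1}(B_U,Q_U)=
\begin{cases}
\pi_k(F_x)&(1\le k<n),\\
\pi_n(F_x)/V&(k=n),\\
0&(k>n).
\end{cases}
\end{equation}
These are the homotopy groups of the homotopy fiber of $Q_U\to B_U$, which is
path-connected. For $W\subset U$, we can use the same point $x\in E_W^\circ$ for
$W$ and for $U$. Therefore the transition maps induce weak equivalences of
homotopy fibers. By (F2), the map $\pi_{k+1}(B_U,Q_U)\to\pi_{k+1}(\bB,\bQ)$ is
an isomorphism.

\smallskip
\emph{Step 2: $\theta_n$ kills $V$.}
The groups $\pi_{n+1}(\bB,\bE,e)$ form a local system on $\bE$. We regard it as
a local system on $E$ by means of the weak equivalence $\bE\to E$. Then the
homomorphism $\theta_n$ at a point $x$ is unchanged when $U$ is replaced by a
smaller member of $\UU$ containing $p(x)$. Since $\UU$ is a basis, it is
independent of $U$. By naturality, $\theta_n$ commutes with transport along
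paths in $E_U^\circ$. By subdivision, it commutes with transport along all paths
in $E^\circ$. So $\Ker(\theta_n)$ is a local subsystem on $E^\circ$. It contains
every local kernel by \eqref{eq:rel}, and hence it contains $V$.

\smallskip
\emph{Step 3: the pair $(\bQ,\bE)$.}
This pair is a relative CW complex. It has one cell of dimension $l+k$ for each
chain $U_0\subsetneq\dots\subsetneq U_k$ and each $l$-cell of
$(Q_{U_0},E_{U_0})$. Since always $l\ge n+1$, the pair is $n$-connected, and its
$(n+1)$-cells are exactly those of the pairs $(Q_U,E_U)$. The group
$\pi_{n+1}(\bQ,\bE)$ is generated by the $\pi_1(\bE)$-translates of the classes
of these cells. Under \eqref{eq:rel}, the class of such a cell in
$\pi_{n+1}(B_U,E_U)$ is the class of its attaching map, which lies in $V_U$. Its
image in $\pi_{n+1}(\bB,\bE)$ thus lies in $\theta_n(V)$, and is trivial by
Step 2.

Consequently, for $1\le k\le n$, the first arrow and the last term of the exact
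sequence
$$
\pi_{k+1}(\bQ,\bE)\to\pi_{k+1}(\bB,\bE)\to\pi_{k+1}(\bB,\bQ)\to\pi_k(\bQ,\bE)
$$
are trivial. The middle arrow is therefore an isomorphism. Together with
Step 1 and \eqref{eq:BQ}, this proves the theorem.
\end{proof}

For a morphism $f:X\to Y$ as in \S\ref{sec:intro}, let $\UU$ be the set of all
small neighborhoods of points of $Y$. It satisfies (U) by Convention (2),
because $X$ and $Y$ are normal. We define $\YY_f$ to be the orbifold base of
$(f,\UU)$. Interleaving the fundamental systems attached to two small
neighborhoods $U,U'$ of $y$, we find a small neighborhood $W\subset U\cap U'$ of
$y$ such that $X_W\inj X_U$ and $X_W\inj X_{U'}$ are homotopy equivalences. So
$\Gamma_y:=\Gamma_U$ is well defined, and (H$_n$) need only be checked for one
small neighborhood of each point.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Substitute Theorem~\ref{thm:top} into the homotopy exact sequence of
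$\Phi\to\bE\to\bB$. The image of $\pi_2(\bB)\to\pi_1(\Phi)$ is central, as it is
for every fibration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nori}]
By Lemma~\ref{lem:recognize}, it suffices to show that $\Gamma_U=1$ for small
$U$. By (U), the group $\Gamma_U$ is a quotient of $\pi_1(U\cap Y^\circ)$. Since
$U$ is a contractible manifold, $\Gamma_U$ is normally generated by meridians of
the codimension $1$ components of $U\setminus Y^\circ$. Let $\Sigma'$ be such a
component, $\sigma$ its meridian, and $\Sigma\subset Y$ its Zariski closure.
Suppose that a component $D$ of $f^*\Sigma$ of multiplicity $m$ dominates
$\Sigma$. Every Zariski open dense subset of $D$ has points over $\Sigma'$. A
small meridian of $D$ at a general such point is null-homotopic in $X_U$, and it
maps to a conjugate of $\sigma^m$. Hence $\sigma^m=1$ in $\Gamma_U$. These
integers $m$ have greatest common divisor $1$, so $\sigma=1$.
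\end{proof}

\section{The leaf space}\label{sec:leaf}

In this section $X$ is smooth, and $d:=\dim Y$. We first change the base so that
no divisor is contracted, as in Campana's neat models~\cite{Ca04}.

\begin{lemma}\label{lem:model}
There are a Zariski open subset $X^\sharp\supset X^\circ$ of $X$ with complement
of codimension $\ge2$, a smooth variety $Y^\sharp$ containing $Y^\circ$ as an
open subset, and an extension $f^\sharp:X^\sharp\to Y^\sharp$ of $f|_{X^\circ}$
with the following properties.
\begin{itemize}
\item[(1)] $X^\sharp\setminus X^\circ$ is a disjoint union of smooth prime
divisors $D_j$, and $Y^\sharp\setminus Y^\circ$ is a disjoint union of smooth
prime divisors $\Sigma_i$.
\item[(2)] Each $D_j$ is mapped onto some $\Sigma_i$ by a smooth and
topologically locally trivial morphism, and each $\Sigma_i$ occurs in this way.
\end{itemize}
If $Y$ is smooth and no divisor of $X$ has image of codimension $\ge2$, we can
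take $Y^\sharp$ to be open in $Y$.
\end{lemma}

\begin{proof}
Let $D$ be a component of $X\setminus X^\circ$ of codimension $1$. The
restriction of $\operatorname{ord}_D$ to $\C(Y)$ is a non-trivial discrete
valuation. Its residue field has transcendence degree at least
$(\dim X-1)-(\dim X-d)=d-1$, so it is divisorial. By Zariski's
lemma~\cite[Lemma 2.45]{KoM}, its center becomes a divisor after finitely many
blowings-up of the successive centers. We do this for every $D$ and resolve the
singularities. This gives a proper birational morphism $Y'\to Y$ from a smooth
variety, which is an isomorphism over $Y^\circ$. In the case of the last
assertion we take $Y'=Y$.

The rational map $X\dashrightarrow Y'$ is defined outside a subset of
codimension $\ge2$. Remove this subset from $X$, together with the singular
locus of $X\setminus X^\circ$ and its components of codimension $\ge2$. Each
remaining component of $X\setminus X^\circ$ dominates a prime divisor of $Y'$.
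In each of these prime divisors, choose a Zariski open dense subset $\Sigma_i$
that lies in the smooth locus of $Y'\setminus Y^\circ$, and over which the
dominating components are smooth and locally trivial. We put
$Y^\sharp:=Y^\circ\cup\bigcup\Sigma_i$, and let $X^\sharp$ be its preimage.
\end{proof}

We fix such a model. Then $\pi_k(X^\sharp)=\pi_k(X)$ for $k\le2$, and $K$ is
normally generated by meridians of the $D_j$. Let $m_j$ be the multiplicity of
$D_j$ in the pull-back of its image $\Sigma_i$. Given local coordinates
$y_1,\dots,y_d$ on $Y^\sharp$ with $\Sigma_i=\{y_1=0\}$, we can find, at each
point of $D_j$ over their domain, local coordinates $x_1,x_2,\dots$ in which
$f^\sharp$ is
\begin{equation}\label{eq:coord}
(y_1,y_2,\dots,y_d)=(x_1^{m},x_2,\dots,x_d),\qquad m=m_j .
\end{equation}
At the points of $X^\circ$ we have the same form with $m=1$. The level sets of
$(x_1,\dots,x_d)$ define a non-singular foliation of $X^\sharp$, whose leaves are
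the connected components of the fibers of $f^\sharp$.

The leaves in $D_j$ may have holonomy. We remove it by a variant of the usual
passage to the transverse frame bundle~\cite{Molino}. The local forms
$dx_1\wedge\dots\wedge dx_d$ span a line subbundle of $\Omega^d_{X^\sharp}$. Let
$P\to X^\sharp$ be the complement of its zero section, and write the points of
$P$ locally as $u\,dx_1\wedge\dots\wedge dx_d$. Under a change of coordinates,
$u$ is multiplied by a function of $x_1,\dots,x_d$. Hence the level sets of
$(x_1,\dots,x_d,u)$ define a $\C^\times$-invariant foliation of $P$. Let
$$
q:P\to L
$$
be the map onto its set of leaves, with the quotient topology. The map $q$ is
open, and so $\C^\times$ acts continuously on $L$. Let $P^\circ\subset P$ be the
preimage of $X^\circ$. Then $L^\circ:=q(P^\circ)$ is the complement of the zero
section in the canonical bundle of $Y^\circ$, and
$P^\circ=X^\circ\times_{Y^\circ}L^\circ$. In particular, $q$ is locally trivial
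over $L^\circ$ with fiber $F$.

\begin{definition}\label{def:leaf}
Let $E\C^\times:=\C^\infty\setminus\{0\}$, which is contractible. The \emph{leaf
space} of $f$ is
$$
\LL_f:=L\times_{\C^\times}E\C^\times .
$$
The maps $\pi_k(X)\to\pi_k(\LL_f)$ for $k\le2$ are those induced by
\begin{equation}\label{eq:borel}
X^\sharp\xleftarrow{\ \simeq\ }P\times_{\C^\times}E\C^\times\longrightarrow\LL_f .
\end{equation}
\end{definition}

This is a concrete form of Haefliger's classifying space~\cite{Haefliger} of the
holonomy groupoid of the foliation of $X^\sharp$. We use only the definition
just given.

\begin{lemma}\label{lem:chart}
Each point of $L\setminus L^\circ$ has a fundamental system of open
neighborhoods $U$, each homeomorphic to a polydisc with
$U\setminus L^\circ$ corresponding to a coordinate hyperplane, such that
$q^{-1}(U)\to U$ is as in \S\ref{sec:local} with $r=1$ and $m_1=1$.
\end{lemma}

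\begin{proof}
Take a point of $P$ over $D_j$, with coordinates $x=0$, $u=u_0$ as in
\eqref{eq:coord}. Let $\tau$ be a small polydisc centered at this point in the
variables $x_1,\dots,x_d,u$, the other coordinates being $0$. We claim that
$q|_\tau$ is injective.

Let $\Omega\subset Y^\sharp$ be the domain of the coordinates $y$. Write a point
of $P^\circ$ over $\Omega$ as $v\cdot f^{\sharp*}(dy_1\wedge\dots\wedge dy_d)$.
The function $v$ is constant on leaves, and in the coordinates \eqref{eq:coord}
we have
$$
u=m\,x_1^{m-1}v,\qquad u^m=(mv)^m\,y_1^{m-1}.
$$
These formulas hold near every point of $D_j$ over $\Omega$. Hence
$(mv)^my_1^{m-1}$ extends holomorphically across the preimage of $D_j$, and is
constant also on the leaves lying over $D_j$. So two points of $\tau$ on the
same leaf have the same values of $x_1^m,x_2,\dots,x_d$ and $u^m$. Since
$u_0\ne0$ and $\tau$ is small, they have the same $u$. If $x_1=0$, they
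coincide. Otherwise they also have the same $v$, hence the same $x_1^{m-1}$, and
hence the same $x_1$. The claim follows.

As $\tau$ is a transversal, $q|_\tau$ is also open. It is therefore a
homeomorphism onto an open subset $U\subset L$, and
$U\setminus L^\circ=\{x_1=0\}$. The resulting map $q^{-1}(U)\to\tau$ is given
locally by holonomy, so it is holomorphic. The hypersurface
$q^{-1}(U\setminus L^\circ)$ is connected, being the union of the leaves through
the connected set $\tau\cap\{x_1=0\}$. Its multiplicity is $1$, since $\tau$ is
a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:top} with $n=1$ to $q:P\to L$. For $\UU$ we take the
polydiscs of Lemma~\ref{lem:chart} together with the contractible open subsets
of $L^\circ$. Then (U) holds. By Lemma~\ref{lem:local}, all $\Gamma_U$ are
trivial, and the local kernel over a polydisc of Lemma~\ref{lem:chart} is
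generated by the elements $g^{-1}g^{\mu}$, where $\mu$ is a meridian. Over the
other members of $\UU$ the local kernels are trivial. By
Lemma~\ref{lem:recognize} and Theorem~\ref{thm:top}, the homotopy fiber of $q$
is path-connected with fundamental group $\pi_1(F)/V$.

We show that $V=\RR$. The lifted monodromy of $q$ is the pull-back of that of
$f$ by the surjection $\pi_1(P^\circ)\to\pi_1(X^\circ)$, which sends meridians
to meridians. The subgroup $\RR$ is invariant under $\pi_1(X^\circ)$, because
$K$ is normal, and it contains the transports of the local kernels. Hence
$V\subset\RR$. Conversely, the elements of $\pi_1(X^\circ)$ acting trivially on
$\pi_1(F)/V$ form a normal subgroup that contains a meridian of each $D_j$. This
subgroup contains $K$, and so $\RR\subset V$.

The right-hand arrow of \eqref{eq:borel} is a map of fiber bundles over
$\P^\infty$ that restricts to $q$ on the fibers. It therefore has the same
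homotopy fiber as $q$. Its homotopy exact sequence is the sequence of the
theorem, and the image of $\partial$ is central as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C1C2}]
A divisor of $X$ whose image has codimension $\ge2$ lies in $\Sing(f)$, and so
does a divisor $D_j$ with $m_j>1$. By (C1), we can thus take $Y^\sharp\subset Y$,
and $f^\sharp$ is a surjective submersion. By (C2), the complement of $Y^\sharp$
in $Y$ has codimension $\ge 2$. After shrinking the $\Sigma_i$, each fiber of
$f^\sharp$ is a non-empty Zariski open subset of an irreducible fiber of $f$, and
is connected. Therefore $L$ is the complement of the zero section in the
canonical bundle of $Y^\sharp$, and $\LL_f\simeq Y^\sharp$. Finally,
$\pi_k(Y^\sharp)=\pi_k(Y)$ for $k\le2$.
\end{proof}

\begin{example}
The two counterexamples \cite[Examples 3.4 and 3.5]{Sh10} have the same
explanation. In both, $F=\C^\times$, $\RR=1$ and $\pi_2(X)=0$. The first is a
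non-trivial $\C^\times$-bundle over $\P^1$, for which $\LL_f\simeq S^2$. The
second is $f(x,y)=xy$ on $\C^2$. Here $X^\sharp=\C^2\setminus\{0\}$, and $\LL_f$
is weakly equivalent to the line with doubled origin, hence again to $S^2$. In
both cases Theorem~\ref{thm:main} gives $\Ker(\iota_*)\cong\pi_2(S^2)=\Z$.
\end{example}

For computations, one may prefer a Hausdorff base at the price of more
relations. Let $e_i$ be the greatest common divisor of the $m_j$ with $D_j$ over
$\Sigma_i$. Let $Y^{\rm orb}$ be the classifying space~\cite{Haefliger} of the
orbifold with underlying space $Y^\sharp$ and cyclic isotropy of order $e_i$
along $\Sigma_i$. We call a coordinate polydisc $U\subset Y^\sharp$
\emph{adapted} if $U\setminus Y^\circ=\{y_1=0\}$. For each $i$, choose one
adapted polydisc meeting $\Sigma_i$, and transport the corresponding elements
\eqref{eq:relations} to $F$. Let $\mathcal N\subset\pi_1(F)$ be the subgroup
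generated by the $\pi_1(X^\circ)$-orbits of all these elements.

\begin{theorem}\label{thm:orb}
There is an exact sequence
$$
\pi_2(X)\to\pi_2(Y^{\rm orb})\to\pi_1(F)/\mathcal N\to\pi_1(X)
\to\pi_1(Y^{\rm orb})\to1 .
$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:top} with $n=1$ to $f^\sharp$, where $\UU$ consists of the
adapted polydiscs and the contractible open subsets of $Y^\circ$. Over an
adapted polydisc $U$ meeting $\Sigma_i$, the function $y_1\circ f^\sharp$ locally
has $e_i$-th roots. Hence $f^\sharp$ is a map of orbifolds, and lifts to a
continuous map $X^\sharp\to Y^{\rm orb}$. The preimage of $U$ in $Y^{\rm orb}$ is
aspherical, and its fundamental group is the quotient $\Z/e_i\Z$ of
$\pi_1(U^\circ)$. By Lemmas~\ref{lem:local} and~\ref{lem:recognize}, the
orbifold base of $(f^\sharp,\UU)$ is $Y^{\rm orb}$.

Let $W\subset U$ be adapted polydiscs. The inclusion identifies their groups
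$H$. By Lemma~\ref{lem:model}(2), it also matches the connected components of
the preimages of $\Sigma_i$. So it identifies their local kernels. Since
$\Sigma_i$ is connected, all local kernels along $\Sigma_i$ are transports of a
single one. Thus $V=\mathcal N$ by Lemma~\ref{lem:local}.
\end{proof}

\section{Proof of Theorem~\ref{thm:proper}}\label{sec:proper}

We use triangulation and Hardt's triviality theorem for bounded subanalytic
sets~\cite[\S4]{DM}. They imply that, if $\psi\ge0$ is a continuous subanalytic
function on a compact subanalytic set, then
\begin{equation}\label{eq:retract}
\psi^{-1}(0)\inj\{\psi<\eps\}\text{ is a homotopy equivalence for small }\eps>0 .
\end{equation}

\begin{lemma}\label{lem:tame}
Let $r,h\ge0$ be continuous subanalytic functions on a compact subanalytic set
$Z$, with $r^{-1}(0)\subset h^{-1}(0)$. There is an integer $M\ge1$ such that,
for all small $\eps>0$, the set $T:=\{r<\eps,\ h<\eps^M\}$ has the following
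properties: $r^{-1}(0)\inj T$ is a homotopy equivalence, and
$h:T\setminus h^{-1}(0)\to(0,\eps^M)$ is a trivial bundle.
\end{lemma}

\begin{proof}
The map $(x,\eps)\mapsto(\eps,h(x))$ from $\{(x,\eps)\mid r(x)<\eps<1\}$ to
$\R^2$ is trivial over each piece of a finite subanalytic partition of the
plane. By Puiseux expansion, one piece contains a region
$\{0<\eps<\eps_0,\ 0<t<\eps^M\}$. This gives the second property. The first is
\eqref{eq:retract} for $\psi=\max(r,h^{1/M})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
By \eqref{eq:retract} and properness, if $U$ is a coordinate ball of
sufficiently small radius centered at $o\in Y$, then $f^{-1}(o)\inj X_U$ is a
homotopy equivalence. So $U$ is small, and the small neighborhoods form a basis
satisfying (U). We prove the following statement.
\begin{itemize}
\item[($*$)] For every small $U$ and every fiber $F$ over $U\cap Y^\circ$, the
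pair $(X_U,F)$ is $n$-connected.
\end{itemize}
This implies (H$_n$) and $\Gamma_U=1$, so the exact sequence follows from
Theorem~\ref{thm:top} and Lemma~\ref{lem:recognize}. The last assertion of the
theorem follows from ($*$) for $n+1$.

We argue by induction on $d=\dim Y$, the case $d=0$ being trivial. It is enough
to treat one ball $U$ at each point $o$, and one regular fiber over it. Let
$z=(z_1,\dots,z_d)$ be coordinates centered at $o$, and put $h:=z_d\circ f$.
Apply Lemma~\ref{lem:tame}, with $r=|z|\circ f$, to the part of the preimage of
a closed ball on which $h$ is real and non-negative. Let $U:=\{|z|<\eps\}$, and
let $T\subset X_U$ be the resulting set. We put
$$
T':=T\setminus h^{-1}(0),\qquad X_t:=X_U\cap h^{-1}(t)\quad(0<t<\eps^M).
$$
The inclusions of $f^{-1}(o)$ into $T$ and into $X_U$ are homotopy equivalences.
Hence so is $T\inj X_U$. The inclusion $X_t\inj T'$ is a homotopy equivalence
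too.

We claim that $(T,T')$ is $n$-connected. Let $x\in T\setminus T'$. Apply
Lemma~\ref{lem:tame} near $x$, with $r$ the distance from $x$ in a chart. We
obtain a fundamental system of contractible open neighborhoods $O$ of $x$ in $T$
such that $O\cap T'$ is homotopy equivalent to the Milnor fiber of $h$ at $x$.
If $x$ is a regular point of $h$, this fiber is contractible. Otherwise, by the
theorem of Kato and Matsumoto~\cite{KaM}, it is $(\dim X-s-2)$-connected, where
$s$ is the dimension at $x$ of the critical locus of $h$. That locus lies in
$\Sing(f)$, so $\dim X-s-2\ge n-1$. Hence $(O,O\cap T')$ is $n$-connected. These
sets $O$ and the open subsets of $T'$ form a basis of $T$. Applying (F1) to the
identity of $T$ and to $T'\inj T$, we see that $T'\inj T$ is weakly equivalent
to a homotopy colimit of $n$-connected maps. This proves the claim, and so
$(X_U,X_t)$ is $n$-connected.

For all but countably many $t$, the set $X_t$ is a manifold, and the critical
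locus $X_t\cap\Sing(f)$ of
$$
f|_{X_t}:X_t\to U\cap\{z_d=t\}
$$
has codimension $\ge n+1$ in $X_t$. This map is proper and surjective with
connected fibers, and its target is a ball of dimension $d-1$. By the induction
hypothesis the theorem applies to it, and shows that $(X_t,F)$ is $n$-connected.
Therefore $(X_U,F)$ is $n$-connected.
\end{proof}

\section{The condition (Z) for projective morphisms}\label{sec:sharp}

Baykur and Hamada~\cite{BH} found symplectic Lefschetz fibrations for which the
image of $\partial$ is non-trivial, and even infinite. We show that projectivity
does not prevent this. In particular, the hypothesis $\pi_2(Y)=0$ in
\cite[Corollary 1.3]{Sh10} cannot be dropped. The construction is a version with
a parameter of the fiber products that Campana~\cite{Ca95} and Carlson and
Toledo~\cite{CT} used, following Sommese and Van de Ven, to realize Heisenberg
groups as K\"ahler groups.

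\begin{proposition}\label{prop:sharp}
Let $G$ be a finitely generated abelian group, and let $a\ge3$. There is a
morphism $f:X\to Y$ of smooth projective varieties, with all fibers non-empty
and irreducible and with $\Sing(f)$ of codimension $\ge a$, such that $\RR=1$
and $\Ker(\iota_*)\cong G$. If $G$ is cyclic, we can take $Y=\P^1$.
\end{proposition}

We use the following connectedness theorem~\cite[Theorems 3.1 and 9.2]{FL}. Let
$W$ be a smooth projective variety, let
$(\varphi_1,\varphi_2):W\to\P^N\times\P^N$ be a finite morphism, and let $W_0$
be the preimage of the diagonal. If $\dim W>N$, then $W_0$ is non-empty and
connected. If $\dim W\ge N+2$, then the image of $\pi_2(W_0)\to\pi_2(W)$ is the
kernel of $\varphi_{1*}-\varphi_{2*}:\pi_2(W)\to\pi_2(\P^N)=\Z$.

\begin{proof}
By taking products, we may assume that $G=\Z/k\Z$ with $k\ge0$. If $k>0$, let
$A:=\P^a$ and $\mathcal H:=\OO(k)$. If $k=0$, let $A$ be an abelian variety of
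dimension $a$ with a very ample line bundle $\mathcal H$. In either case
$c_1(\mathcal H)$ maps $\pi_2(A)$ onto $k\Z$. We put $N:=a+1$. General sections
of $\OO(1)\boxtimes\mathcal H$ and of $\mathcal H$ define finite morphisms
$$
\alpha:\P^1\times A\to\P^N,\qquad\beta:A\to\P^N .
$$
We compose $\beta$ with a general automorphism of $\P^N$, and put
$$
X:=\{(t,u,v)\in\P^1\times A\times A\mid\alpha(t,u)=\beta(v)\},\qquad
f(t,u,v):=t .
$$
By Kleiman's transversality theorem~\cite{Kleiman}, $X$ is smooth of dimension
$a$. By the connectedness theorem, $X$ and all fibers of $f$ are non-empty and
connected.

We show that $\Sing(f)$ is finite. For a finite morphism $\gamma:A\to\P^N$, let
$C_\gamma$ be the set of pairs $(u,[\xi])$, where $\xi$ is a non-zero covector
at $\gamma(u)$ annihilating the image of $d\gamma_u$. The locus where $d\gamma$
has rank $\rho$ has dimension $\le\rho$, because $\gamma$ is finite. Hence
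$\dim C_\gamma\le N-1$. The union $C$ of the sets $C_{\alpha(t,\cdot)}$ over
$t\in\P^1$ then has dimension $\le N$. Both $C$ and $C_\beta$ map to
$\P(T^*\P^N)$, which is homogeneous under $\operatorname{Aut}(\P^N)$ and has
dimension $2N-1$. By~\cite{Kleiman} their fiber product is finite. At a critical
point $(t,u,v)$ of $f$, the images of $d\alpha(t,\cdot)_u$ and $d\beta_v$ do not
span the tangent space of $\P^N$. So every critical point comes from this fiber
product.

Each fiber of $f$ is thus a connected hypersurface of dimension $\ge2$ with
isolated singularities. It is normal, hence irreducible. A meridian of a fiber
is null-homotopic in $X_U$ for a small $U$, and $\pi_1(F)\to\pi_1(X_U)$ is
injective by ($*$) with $n=2$. So the meridian acts trivially on $\pi_1(F)$, and
$\RR=1$.

By the connectedness theorem, the image of $\pi_2(X)$ in
$\pi_2(\P^1)\times\pi_2(A)\times\pi_2(A)$ consists of the triples
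$(l,\sigma,\sigma')$ with
$$
l+c_1(\mathcal H)(\sigma)-c_1(\mathcal H)(\sigma')=0 .
$$
Hence the image of $\pi_2(X)$ in $\pi_2(\P^1)=\Z$ is $k\Z$, and
Corollary~\ref{cor:C1C2} gives $\Ker(\iota_*)\cong\Z/k\Z$.
\end{proof}

\end{document}
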